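\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\newcommand{\h}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{The Rohrlich-Jensen formula for arbitrary Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For a cofinite Fuchsian group with one cusp, Cogdell, Jorgenson and Smajlovi\'c proved that the regularized inner product of a Niebur-Poincar\'e series and the Green's function, both taken at $s=1$, is given by the derivative in $s$ of the Niebur-Poincar\'e series. We determine how far this form of the Rohrlich-Jensen formula extends. Let $\Gamma$ be any Fuchsian group with a cusp, finitely generated or not. The formula holds for all subgroups of finite index in $\Gamma$ if and only if $\Gamma$ is cofinite or $\sum_{\gamma\in\Gamma}\Vert\gamma\Vert^{-2}\log\Vert\gamma\Vert<\infty$. In particular, it holds for every finitely generated group with a cusp. For groups of the second kind the same criterion applies to $\Gamma$ by itself. For normal subgroups of infinite index in a cofinite group, an Abel summed form of the formula holds exactly when the subgroup is of convergence type. As an example, the normal closure of $z\mapsto z+N$ in $\PSL(2,\Z)$ satisfies the formula if and only if $N\neq 6$.
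\end{abstract}

\section{Introduction and statement of results}

\subsection{The Poisson-Jensen formula}

Suppose that $f\not\equiv0$ has bounded characteristic in the unit disc, that is, $f$ is a quotient of two bounded holomorphic functions. Write $n_f(a)$ for its order at $a$, and put $e(x)=e^{2\pi ix}$. By Nevanlinna's form of the Poisson-Jensen formula (Chapter VII of \cite{Ne70}), there is a finite signed measure $\omega_f$ on $\R/\Z$ such that
\begin{equation}\label{PJ}
\log|f(q)|=\sum_{|a|<1}n_f(a)\log\left|\frac{q-a}{1-\overline aq}\right|+\int_{\R/\Z}\frac{1-|q|^2}{|e(x)-q|^2}\,d\omega_f(x).
\end{equation}
Jensen's formula is the case $q=0$. It evaluates a mean of $\log|f|$ as a sum over the divisor of $f$.

\subsection{Modular generalizations}

Rohrlich \cite{Ro84} found a formula of the same shape for a modular function $f$. There, $\log|f|$ is integrated over $\PSL(2,\Z)\backslash\h$, and the Kronecker limit function is summed over the divisor. Bringmann and Kane \cite{BK20} went on to compute the regularized inner product of $\log|f|$ with the Hecke translates of the $j$-function. An analogue of Rohrlich's theorem for hyperbolic three space is proved in \cite{HIPT19}.

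Cogdell, Jorgenson and Smajlovi\'c \cite{CJS} traced the theorem of \cite{BK20} to an identity involving the Niebur-Poincar\'e series $F_m(z,s)$, the Green's function $G_s(z,w)$ and the Eisenstein series $E(w,s)$. Their Theorem 1 concerns a cofinite group with exactly one cusp. For $m<0$ it gives\footnote{We quote the identity as it is reached at the end of its proof in the arXiv version of \cite{CJS}. The statement there has $E(\cdot,s)$ for $E(w,s)$ and the opposite sign. Our argument, which does not use \cite{CJS}, confirms \eqref{CJS}.}
\begin{equation}\label{CJS}
\Big\langle F_m(\cdot,1),\lim_{s\to1}\big(G_s(\cdot,w)+E(w,s)\big)\Big\rangle=\frac{\partial}{\partial s}F_m(w,s)\Big|_{s=1}.
\end{equation}
Summing over the divisor of a modular form yields the Rohrlich-Jensen formula.

The restriction to one cusp has since been removed. Jeon, Kang, Kim and Matsusaka \cite{JKKM} extended the results of \cite{Ro84} and \cite{BK20} to all $\Gamma_0(N)$. Bringmann, Jorgenson and Smajlovi\'c \cite{BJS} allow cofinite groups with several cusps, and express the generating function of the derivatives in \eqref{CJS} as a regularized inner product. All of these results concern quotients of finite volume.

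\subsection{Revisiting the hypothesis on the group}

The two series $F_m$ and $G_s$ converge for $s>1$ whatever the group, so one may ask whether \eqref{CJS} needs any hypothesis. From now on $\Gamma$ is \emph{any} discrete subgroup of $\PSL(2,\R)$ with a cusp at $\infty$, and $M=\Gamma\backslash\h$. We conjugate by a dilation so that the stabilizer $\Gamma_\infty$ is generated by $T:z\mapsto z+1$. The letter $m$ denotes a non-zero integer, and $s$ is real.

Let $M(Y)$ be the complement in $M$ of the image of $\{\Im z>Y\}$, and put
$$
\langle u,v\rangle=\lim_{Y\to\infty}\int_{M(Y)}u\,\overline v\,d\mu .
$$
We require each integral over $M(Y)$ to converge absolutely, so only the cusp $\infty$ is regularized. Since no continuation past $s=1$ is available in general, we define
\begin{gather*}
F_m(w,1)=\lim_{s\downarrow1}F_m(w,s),\qquad F_m'(w)=\lim_{s\downarrow1}\frac{F_m(w,s)-F_m(w,1)}{s-1},\\
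\G(z,w)=\lim_{s\downarrow1}\Big(G_s(z,w)+\frac1{s(s-1)\vol(M)}\Big),
\end{gather*}
whenever the limits exist and are finite; here $1/\infty=0$. We say that \emph{the Rohrlich-Jensen formula holds for $\Gamma$} if, for all $m\ne0$ and $w\in\h$, both sides of
\begin{equation}\label{RJ}
\langle F_m(\cdot,1),\G(\cdot,w)\rangle=F_m'(w)
\end{equation}
exist and are equal. For cofinite groups $F_m(\cdot,1)$ is orthogonal to constants, so \eqref{RJ} is the same as \eqref{CJS}.

\subsection{Our main results}

Let $\Vert\gamma\Vert^2$ be the sum of the squares of the entries of $\gamma$. The group $\Gamma$ is of \emph{convergence type} if $\sum_\gamma\Vert\gamma\Vert^{-2}<\infty$, and of \emph{divergence type} otherwise. We will need the stronger condition
\begin{equation}\label{log}
\sum_{\gamma\in\Gamma}\frac{\log\Vert\gamma\Vert}{\Vert\gamma\Vert^{2}}<\infty.
\end{equation}

\begin{theorem}\label{main}
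For any Fuchsian group $\Gamma$ with a cusp at $\infty$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Either $\Gamma$ is cofinite or \eqref{log} holds.
\item The Rohrlich-Jensen formula holds for $\Gamma$ and for all of its subgroups of finite index.
\item There is one pair $(m,w)$ such that $F_m'(w)$ exists for every subgroup of finite index.
\end{enumerate}
\end{theorem}

A finitely generated group is either cofinite or of the second kind. In the latter case $\sum_\gamma\Vert\gamma\Vert^{-2\delta}$ converges for some $\delta<1$, by Beardon \cite{Be71}. This gives the following.

\begin{corollary}
The Rohrlich-Jensen formula holds for every finitely generated Fuchsian group with a cusp, and for every Fuchsian group with a cusp whose exponent of convergence is less than one.
\end{corollary}

For two large classes of groups we can decide the question without passing to subgroups.

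\begin{theorem}\label{second}
Let $\Gamma$ be of the second kind. Then the Rohrlich-Jensen formula holds for $\Gamma$ if and only if \eqref{log} holds. If \eqref{log} fails, then for every $w$ there is an $m$ for which $F_m'(w)$ does not exist.
\end{theorem}

\begin{theorem}\label{normal}
Let $\Gamma$ be a normal subgroup of infinite index in a cofinite group. If $\Gamma$ is of convergence type, then $F_m'(w)$ exists for all $m$ and $w$, and
\begin{equation}\label{Abel}
\lim_{s\downarrow1}\,\langle F_m(\cdot,1),G_s(\cdot,w)\rangle=F_m'(w).
\end{equation}
If $\Gamma$ is of divergence type, then for every $w$ there is an $m$ for which $F_m'(w)$ does not exist.
\end{theorem}

We do not claim that the limit in \eqref{Abel} can be moved inside the inner product. Section \ref{abelian} gives groups which satisfy \eqref{Abel} but not (a). Hence the existence of the derivatives for a single group is not invariant under commensurability, and no condition of the type (a) can characterize it.

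Finally, we state the formula for automorphic forms. When the area is infinite, the boundary measure in \eqref{PJ} contributes a pole at $s=1$. Let $\ord(w)$ be the order of the stabilizer of $w$ in $\Gamma$.

\begin{corollary}\label{forms}
Let $k\in\R$, and let $f\not\equiv0$ be meromorphic on $\h$ with period one. Assume that $\Vert f\Vert=y^k|f|$ is $\Gamma$ invariant and that $f$ has finitely many zeros and poles modulo $\Gamma$. Put
$$
S_m(f)=2\pi\sum_{w\in M}\frac{\ord_w(f)}{\ord(w)}F_m'(w).
$$
\begin{enumerate}[\rm(i)]
\item Suppose that $\Gamma$ is cofinite and $\log\Vert f\Vert\in L^2(M)$, or that \eqref{log} holds, $k=0$, and $f$ is a quotient of Blaschke products in $q=e(z)$ which do not vanish at $q=0$. Then
$$
\langle F_m(\cdot,1),\log\Vert f\Vert\rangle=S_m(f).
$$
\item Suppose that $\Gamma$ satisfies \eqref{log}, or is of convergence type and normal in a cofinite group. If $f$ has bounded characteristic as a function of $q$, then
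$$
\lim_{s\downarrow1}\bigg(\langle F_m(\cdot,s),\log\Vert f\Vert\rangle-\frac{2\sqrt{|m|}}{s(s-1)}\int_{\R/\Z}e(mx)\,d\omega_f(x)\bigg)=S_m(f).
$$
\end{enumerate}
\end{corollary}

The cofinite case of these statements is essentially contained in the works cited above, and we include a short proof for completeness. Condition \eqref{log} says that the Green's function is square integrable. In potential theory this is known as the existence of a biharmonic Green's function; see \cite{SNWC} and \cite{FG19}. Three classical devices enter the proofs: Rankin-Selberg unfolding; characters close to the trivial one, which Selberg \cite{Se65} and Randol \cite{Ra74} used to produce small eigenvalues; and Atiyah's trace per fundamental domain \cite{At76}.

\subsection{Outline of the paper}

Section 2 fixes notation and reformulates \eqref{log}. In section 3 we introduce the two Poincar\'e series and compute their inner product for an arbitrary group. The results above are proved in section 4, and section 5 contains examples.

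\section{Background material}

\subsection{Basic notation}

We write $z=x+iy$, $d\mu=y^{-2}dx\,dy$ and $\Delta=-y^2(\partial_x^2+\partial_y^2)$, and $d(z,w)$ is the hyperbolic distance. Functions on $M$ are identified with $\Gamma$ invariant functions on $\h$, and smoothness refers to $\h$. Since $M$ is complete, $\Delta$ is self-adjoint on $\{u\in L^2(M):\Delta u\in L^2(M)\}$, and its kernel consists of the square integrable constants. If $\Gamma$ is cofinite, then $0$ is isolated in the spectrum. We put
$$
\lambda=\lambda_s=s(s-1),\qquad R_\lambda=(\Delta+\lambda)^{-1}.
$$
Shimizu's lemma gives $\Im z\cdot\Im\gamma z\le1$ for $\gamma\in\Gamma\setminus\Gamma_\infty$. We write $y(w)=\max_{\gamma}\Im\gamma w$.

We will use the following \emph{comparison principle}. Let $\lambda>0$, let $\Omega\subset M$ be open with compact boundary, and let $u$ be real and smooth near $\overline\Omega$, with $u,\nabla u\in L^2(\Omega)$. If $(\Delta+\lambda)u\le0$ on $\Omega$ and $u\le0$ on $\partial\Omega$, then $u\le0$ on $\Omega$. To see this, multiply by $\max(u,0)$ and integrate by parts, as completeness permits.

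\subsection{Convergence conditions}

The series $P_s(z,w)=\sum_{\gamma\in\Gamma}e^{-sd(z,\gamma w)}$ converges for $s>1$, and it converges for $s=1$ exactly when $\Gamma$ is of convergence type. The triangle inequality gives
\begin{equation}\label{Harnack}
P_s(z,w')\le e^{sd(w,w')}P_s(z,w).
\end{equation}

\begin{lemma}\label{conditions}
Fix $w\in\h$ and put $v_\gamma=\Im\gamma w$ for $\gamma\in\Gamma_\infty\backslash\Gamma$. For $s\ge1$, the series $\sum v_\gamma^s$ converges if and only if $P_s$ does. Condition \eqref{log} is equivalent to $\sum v_\gamma|\log v_\gamma|<\infty$, and also to $P_1(\cdot,w)\in L^2(M)$.
\end{lemma}

\begin{proof}
As $\Vert\gamma\Vert^2=2\cosh d(i,\gamma i)$, condition \eqref{log} is the convergence of
\begin{equation}\label{weighted}
\sum_{\gamma\in\Gamma}(1+d(z,\gamma w))e^{-d(z,\gamma w)},
\end{equation}
for one or all $z,w$. We have $2\cosh d(i,u+n+iv)=(1+v^2+(u+n)^2)/v$. Summing over $n\in\Z$, a coset with $v=v_\gamma\le1/2$ contributes $\asymp v^s$ to $P_s(i,w)$, and $\asymp v|\log v|$ to \eqref{weighted} with $z=i$. There are only finitely many other cosets. For the last equivalence, unfold:
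$$
\int_MP_1(z,w)^2d\mu(z)=\sum_{\gamma\in\Gamma}\int_\h e^{-d(z,w)-d(z,\gamma w)}d\mu(z).
$$
Put $\ell=d(w,\gamma w)$, and take Fermi coordinates $(a,b)$ along a geodesic through $w$ and $\gamma w$. Then $d\mu=\cosh b\,da\,db$, and the two distances have hyperbolic cosines $\cosh a\cosh b$ and $\cosh(a-\ell)\cosh b$. Hence the integral over $\h$ is $\asymp\int_\R e^{-|a|-|a-\ell|}da=(1+\ell)e^{-\ell}$.
\end{proof}

We call $s$ \emph{admissible} if $s>1$, or if $s=1$ and $\Gamma$ is of convergence type.

\section{Two Poincar\'e series}

\subsection{Niebur-Poincar\'e series}

For a real frequency $\alpha\neq0$ put
$$
\I_s(y)=\sqrt y\,I_{s-1/2}(2\pi|\alpha|y),\qquad \K_s(y)=\sqrt y\,K_{s-1/2}(2\pi|\alpha|y).
$$
Unless stated otherwise, $\alpha=m$. Both functions are positive solutions of
\begin{equation}\label{ODE}
g''=(4\pi^2\alpha^2+\lambda_sy^{-2})g.
\end{equation}
Let $W(g,h)=g'h-gh'$. The expansions of the Bessel functions (Appendix B.4 of \cite{Iw02}) give
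\begin{equation}\label{Wronski}
W(\I_s,\K_s)=1,\qquad\lim_{y\to\infty}W(\I_t,\K_s)(y)=1.
\end{equation}
They also show that $\I_t\K_s$ is bounded as $y\to\infty$, and that for bounded $y$
\begin{equation}\label{small}
\I_s(y)\ll y^s,\qquad\partial_s\I_s(y)\ll y^s(1+|\log y|).
\end{equation}
These bounds are locally uniform in $s,t\ge1$. For admissible $s$, Niebur's series \cite{Ni73}
$$
F_m(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}e(m\Re\gamma z)\,\I_s(\Im\gamma z)
$$
converges absolutely. If the cusp has width $p$, our normalization amounts to replacing the frequency $m$ by $m/p$ and multiplying the series by $p^{-1/2}$.

\subsection{Automorphic Green's function}

Let $r_s(z,w)=\frac1{2\pi}Q_{s-1}(\cosh d(z,w))$, with $Q_{s-1}$ the Legendre function. This is the resolvent kernel of $\h$. It is positive, decreases with $s$, and has a logarithmic singularity on the diagonal. For $1\le s\le2$ and $d(z,w)\ge1$ it is $\asymp e^{-sd(z,w)}$. With the sign convention of \cite{CJS},
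$$
G_s(z,w)=-\sum_{\gamma\in\Gamma}r_s(z,\gamma w),
$$
and $-G_s$ is the kernel of $R_\lambda$ for $s>1$. For groups of convergence type, $\G=G_1$. By Lemma 5.1 of \cite{Iw02},
\begin{equation}\label{FT}
\int_\R r_s(x+iy,u+iv)e(\alpha x)\,dx=e(\alpha u)g_s(y,v),\qquad g_s(y,v)=\I_s(\min(y,v))\,\K_s(\max(y,v)).
\end{equation}
For $\alpha=0$ the integral is $\min(y,v)^s\max(y,v)^{1-s}/(2s-1)$. Consequently
\begin{equation}\label{coefficient}
\int_0^1G_s(x+iy,w)e(mx)\,dx=-\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}e(m\Re\gamma w)\,g_s(y,\Im\gamma w),
\end{equation}
which equals $-\K_s(y)F_m(w,s)$ if $y>y(w)$.

It is convenient to smooth the kernel. Fix a smooth point-pair invariant $\varphi(z,w)\ge0$, supported in $d(z,w)\le1$, with $\int_\h\varphi(z,w)d\mu(z)=1$. Put $\varphi_w=\sum_\gamma\varphi(\gamma\,\cdot,w)\in C_c^\infty(M)$. Then $\Delta_w\varphi_w=\Delta\varphi_w$, and the bounds for $r_s$ give
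\begin{equation}\label{size}
(R_\lambda\varphi_w)(z)\asymp P_s(z,w)\qquad\text{uniformly for }z,w\in\h,\ 1<s\le2.
\end{equation}
Averaging a solution of $(\Delta+\lambda)u=0$ against $\varphi(\cdot,w)$ yields $\widehat\varphi(s)u(w)$, where the Selberg transform $\widehat\varphi(s)$ is analytic and positive for real $s$. Applying this in both variables, we obtain
\begin{equation}\label{smooth}
\int_0^1\langle R_\lambda\varphi_{x+iy},\varphi_w\rangle e(mx)\,dx=\widehat\varphi(s)^2\K_s(y)F_m(w,s)\qquad\text{for }y>e^2y(w).
\end{equation}

\subsection{A Maass-Selberg relation for arbitrary groups}

\begin{lemma}\label{unfold}
Let $t$ be admissible, and let $u$ be a real measurable function on $M$ such that $\int_0^Y\int_0^1y^{t-2}|u|\,dx\,dy<\infty$ for all $Y$. Then $F_m(\cdot,t)u$ is integrable over $M(Y)$, and
$$
\int_{M(Y)}F_m(\cdot,t)\,u\,d\mu=\int_0^Y\I_t(y)\int_0^1u(x+iy)e(mx)\,dx\,\frac{dy}{y^2}+o(1)\qquad\text{as }Y\to\infty.
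$$
\end{lemma}

\begin{proof}
The left side unfolds to the integral of $e(mx)\I_t(y)u$ over the preimage of $M(Y)$ in $\Gamma_\infty\backslash\h$, with absolute convergence by \eqref{small}. By Shimizu's lemma, this preimage is obtained from $\{y\le Y\}$ by removing a subset of $\{y<1/Y\}$.
\end{proof}

\begin{proposition}\label{MS}
For any $\Gamma$ and any distinct admissible $s$ and $t$,
\begin{equation}\label{MSformula}
\langle F_m(\cdot,t),G_s(\cdot,w)\rangle=\frac{F_m(w,s)-F_m(w,t)}{\lambda_s-\lambda_t}.
\end{equation}
If \eqref{log} holds, then so does \eqref{RJ}.
\end{proposition}

\begin{proof}
We first verify the hypothesis of Lemma \ref{unfold} for $u=G_s(\cdot,w)$. By \eqref{FT} with $\alpha=0$, a coset with $v=\Im\gamma w<Y$ contributes
$$
\frac1{2s-1}\Big(v^{1-s}\int_0^vy^{s+t-2}dy+v^s\int_v^Yy^{t-s-1}dy\Big).
$$
This is $O(v^s+v^t)$ if $s\ne t$, and $O(v(1+|\log v|))$ if $s=t=1$. In both cases of the proposition the sum over cosets converges, by Lemma \ref{conditions}.

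By \eqref{ODE}, we have $W(\I_t,h)'=(\lambda_t-\lambda_s)y^{-2}\I_th$ for $h=\I_s$ and for $h=\K_s$. Integrating over $(0,v)$ and $(v,\infty)$ and using \eqref{Wronski}, we find
\begin{align}\label{oneD}
(\lambda_t-\lambda_s)\int_0^\infty\I_t(y)g_s(y,v)\frac{dy}{y^2}
&=\K_s(v)W(\I_t,\I_s)(v)+\I_s(v)\big(1-W(\I_t,\K_s)(v)\big)\notag\\
&=\I_s(v)-\I_t(v).
\end{align}
The integrand is positive, and the right side is summable over the cosets. We may therefore insert \eqref{coefficient} in Lemma \ref{unfold} and integrate term by term, which gives \eqref{MSformula}.

Now put $t=1$ in \eqref{oneD}, divide by $-\lambda_s$ and let $s\downarrow1$. Dominated convergence gives
$$
\int_0^\infty\I_1(y)g_1(y,v)\frac{dy}{y^2}=-\partial_s\I_s(v)\big|_{s=1}.
$$
Under \eqref{log}, the series $\sum_\gamma e(m\Re\gamma w)\partial_s\I_s(\Im\gamma w)$ converges absolutely and uniformly for $1\le s\le2$, by \eqref{small} and Lemma \ref{conditions}. Its value at $s=1$ is thus $F_m'(w)$, and the same termwise integration proves \eqref{RJ}.
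\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{main}: sufficiency}\label{sufficiency}

Condition (a) holds for a subgroup of finite index if and only if it holds for $\Gamma$. In view of Proposition \ref{MS}, the implication (a)$\Rightarrow$(b) therefore reduces to proving \eqref{RJ} for cofinite $\Gamma$.

Let $\eta(y)$ be smooth, equal to $0$ for $y\le1+y(w)$ and to $1$ for large $y$. Regard $\theta_t=\eta(y)\I_t(y)e(mx)$ as a function on $M$. For $t>1$ the function $u_t=F_m(\cdot,t)-\theta_t$ is bounded, by comparison with the Eisenstein series. Hence $u_t=-R_{\lambda_t}b_t$, where $b_t=(\Delta+\lambda_t)\theta_t$. The function $b_t$ has fixed compact support and mean zero, and it is analytic in $t$. Since $0$ is isolated in the spectrum, $u_t$ continues analytically to $t=1$ in $L^2(M)$, with mean zero. By elliptic regularity it also does so pointwise. Thus $F_m'(w)$ exists, and $\langle F_m(\cdot,t),1\rangle=0$ for $t\ge1$.

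The function $\widetilde G_s=G_s(\cdot,w)+1/(\lambda\vol(M))$ lies in $L^2(M)$ and has mean zero. The resolvent identity gives $\widetilde G_s=\widetilde G_2+(2-\lambda)R_\lambda\widetilde G_2$. Hence $\widetilde G_s\to\G(\cdot,w)$ in $L^2(M)$, and locally uniformly away from $w$. The norm of $\G(\cdot,w)$ is locally bounded in $w$. By \eqref{coefficient}, for all $s,t\ge1$,
$$
\langle F_m(\cdot,t),\widetilde G_s\rangle=\int_Mu_t\widetilde G_s\,d\mu-F_m(w,s)\int_0^\infty\eta\,\I_t\K_s\,\frac{dy}{y^2}.
$$
This expression is continuous in $(s,t)$. Letting $t\downarrow1$ and then $s\downarrow1$ in \eqref{MSformula} proves \eqref{RJ}.

\subsection{Proof of Theorem \ref{main}: necessity}

Clearly (b) implies (c). Assume that (a) fails, and fix any $m$ and $w$. We will construct a subgroup of finite index for which $F_m'(w)$ does not exist. The point is to twist by a character so close to the trivial one that no cancellation occurs away from a set of finite area.

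\medskip\noindent\emph{Step 1: the subgroups.}
A Fuchsian group with non-compact quotient is a free product of cyclic groups \cite{MH76}, and such a product is residually finite \cite{Gr57}. Since $\Gamma_\infty$ satisfies \eqref{log}, we have $\Gamma\neq\Gamma_\infty$. So $\Gamma$ is non-abelian, and it has a non-abelian finite quotient. The image of $T$ does not generate this quotient, so its kernel has at least two inequivalent cusps. Replacing $\Gamma$ by the kernel and rescaling, we may assume that $M$ has a second cusp.

Join the second cusp to $\infty$ by a properly embedded smooth line $L\subset M$ which avoids the elliptic points and is vertical in both cusps. For $z$ outside the preimage of $L$ in $\h$, let $n(z)$ be the signed number of times a path from a fixed base point to $z$ crosses that preimage. Then $n$ is locally constant, and
$$
n(\gamma z)=n(z)+\kappa(\gamma)
$$
for a homomorphism $\kappa:\Gamma\to\Z$. Orient $L$ so that $\kappa(T)=1$. The group $\Gamma_p=\kappa^{-1}(p\Z)$ has index $p$, and its cusp $\infty$ has width $p$. We will show that $\Gamma_p$ has the required property for all large $p$.

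Put $\alpha=m/p$ and $\chi(\gamma)=e(\alpha\kappa(\gamma))$. We also allow $\alpha=0$, with $\chi$ trivial. We work with functions satisfying $u(\gamma z)=\chi(\gamma)u(z)$, taking inner products over $M$. Such functions live on $\Gamma_p\backslash\h$, and the resolvent $R_\lambda$ of that surface preserves them. Fix $Y>e^2y(w)$ and put
$$
\sigma_1=\int_0^1e(\alpha x)\varphi(\cdot,x+iY)\,dx,\qquad\sigma_2=\varphi(\cdot,w),\qquad\sigma_j^\chi=\sum_{\gamma\in\Gamma}\overline{\chi(\gamma)}\,\sigma_j\circ\gamma .
$$
Let $u_j=R_\lambda\sigma_j^\chi$, so that
\begin{equation}\label{uj}
u_j(z)=\sum_{\gamma\in\Gamma}\overline{\chi(\gamma)}\int_\h r_s(\gamma z,\zeta)\sigma_j(\zeta)\,d\mu(\zeta).
\end{equation}
The elements of $\ker\kappa$ represent both $\langle T\rangle\backslash\Gamma$ and $\langle T^p\rangle\backslash\Gamma_p$. For $\alpha=m/p$, summing first over the powers of $T$ and using \eqref{FT} with frequency $\alpha$ gives
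\begin{equation}\label{twisted}
\langle R_\lambda\sigma_1^\chi,\sigma_2^\chi\rangle=\widehat\varphi(s)^2\sum_{\gamma\in\ker\kappa}\int_\R r_s(x+iY,\gamma w)e(\alpha x)\,dx=\sqrt p\,\widehat\varphi(s)^2\K_s(Y)F_m^{\Gamma_p}(w,s).
\end{equation}
The derivative of the left side in $\lambda$ is $-\langle u_1,u_2\rangle$. It suffices to prove that, for fixed large $p$,
\begin{equation}\label{goal}
\Re\langle u_1,u_2\rangle\to\infty\qquad\text{as }\lambda\downarrow0.
\end{equation}
Indeed, by the mean value theorem \eqref{twisted} then has no finite derivative at $\lambda=0$, while the factor in front of $F_m^{\Gamma_p}$ is smooth and positive.

\medskip\noindent\emph{Step 2: local convergence.}
Put
$$
a_j=\langle u_j,\sigma_j^\chi\rangle=\Vert\nabla u_j\Vert^2+\lambda\Vert u_j\Vert^2,\qquad h_j=h_j^{\alpha,\lambda}=u_j/a_j.
$$
We claim that as $(\alpha,\lambda)\to(0,0)$, the number $a_j$ has a limit in $(0,\infty]$, and $h_j$ converges locally uniformly on $\h$ to a positive $\Gamma$ invariant function $H_j$. Moreover $H_j\asymp P_1(\cdot,w)$ if $\Gamma$ is of convergence type, and $H_j=1$ otherwise.

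For convergence type, this follows from dominated convergence in \eqref{uj}, together with \eqref{size} and \eqref{Harnack}.

For divergence type, note that $a_j$ decreases in $\lambda$ and is continuous at $\alpha=0$ for each fixed $\lambda>0$. When $\alpha=0$, it tends to infinity as $\lambda\downarrow0$ by \eqref{size}. These three facts imply that $a_j\to\infty$ as $(\alpha,\lambda)\to(0,0)$. Therefore
$$
\Vert\nabla h_j\Vert^2\le1/a_j\to0,\qquad\int_\h h_j\overline{\sigma_j}\,d\mu=1,\qquad\int_\h\sigma_j\,d\mu\to1.
$$
The function $|\nabla h_j|$ is $\Gamma$ invariant, so the Poincar\'e inequality on discs in $\h$ gives $h_j\to1$ in $L^2_{\rm loc}(\h)$. Since $(\Delta+\lambda)h_j=\sigma_j^\chi/a_j\to0$ uniformly, interior elliptic estimates make the convergence locally uniform. This proves the claim.

\medskip\noindent\emph{Step 3: absence of cancellation.}
The supports of the $|\sigma_j^\chi|$ lie in a fixed compact subset of $M$. Take closed horodisc neighborhoods of the two cusps which miss that subset. Add a compact set to obtain a closed set $Z\subset M$ whose interior contains $L$ and the supports. Then $Z$ has finite area, and $\Omega=M\setminus Z$ has compact boundary.

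For all small $(\alpha,\lambda)$ we have $|h_j|\le C$ on $Z$, with $C$ fixed. On the compact part and on the two bounding horocycles this follows from Step 2. In the horodiscs it follows from the comparison principle on $\Gamma_p\backslash\h$, applied to $\Re(e^{i\vartheta}h_j)-C$ for all real $\vartheta$. Thus $H_j\le C$ on $Z$ as well. Since (a) fails, $M$ has infinite area and $P_1(\cdot,w)\notin L^2(M)$. For either type of group we conclude that
\begin{equation}\label{infinite}
\int_\Omega H_1H_2\,d\mu=\infty.
\end{equation}

The functions $\widetilde h_j=e(-\alpha n)h_j$ are $\Gamma$ invariant. They converge to $H_j$ locally uniformly on $M\setminus L$, and they are annihilated by $\Delta+\lambda$ on $\Omega$. Since $H_j$ has a positive minimum on $\partial\Omega$, the inequalities
$$
\pm2\Im\widetilde h_j\le\Re\widetilde h_j,\qquad h_j^{0,\lambda}\le2\Re\widetilde h_j
$$
hold on $\partial\Omega$ whenever $|\alpha|$ and $\lambda$ are below a fixed bound. By the comparison principle they then hold on all of $\Omega$. Hence, on $\Omega$,
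$$
\Re(h_1\overline{h_2})\ge\tfrac34\Re\widetilde h_1\,\Re\widetilde h_2\ge\tfrac3{16}\,h_1^{0,\lambda}h_2^{0,\lambda}.
$$
Fix $p$ so large that $|\alpha|$ is below the bound, and let $\lambda\downarrow0$. By Fatou's lemma and \eqref{infinite}, the integral of the right side over $\Omega$ tends to infinity. The integral of $h_1\overline{h_2}$ over $Z$ stays bounded, and $a_1a_2$ stays away from zero. This proves \eqref{goal}, and with it Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{second}}

In this section and the next we use the difference quotient
$$
D_\lambda(z,w)=\lambda^{-1}\langle(R_\lambda-R_{2\lambda})\varphi_z,\varphi_w\rangle=\langle R_\lambda\varphi_z,R_{2\lambda}\varphi_w\rangle .
$$

\begin{lemma}\label{blowup}
Let $\Gamma\ne\Gamma_\infty$, and let $w$ be such that $F_m'(w)$ exists for all $m\neq0$. Let $c_\lambda$ and $N_\lambda$ be real numbers, and put $\Phi_\lambda=(D_\lambda(\cdot,w)-c_\lambda)/N_\lambda$. Assume that as $\lambda\downarrow0$ we have $N_\lambda\to\infty$, the functions $\Phi_\lambda$ stay locally bounded, and $\Delta\Phi_\lambda$ tends locally uniformly to a constant. Then $\Phi_\lambda$ tends locally uniformly to a constant along some sequence $\lambda\downarrow0$.
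\end{lemma}

\begin{proof}
By elliptic estimates, some sequence converges locally uniformly to a $\Gamma$ invariant function $\Phi$. Since $\Delta\Phi$ is constant, $\Phi$ is real analytic. For $y>e^2y(w)$ and $m\ne0$, formula \eqref{smooth} and the existence of $F_m'(w)$ show that $\int_0^1D_\lambda(x+iy,w)e(mx)dx$ is bounded as $\lambda\downarrow0$. So $\Phi$ is independent of $x$ for large $y$, and hence for all $y$. By invariance, $\Phi$ is also constant on each horocycle based at a point $\gamma\infty\ne\infty$. Any two heights occur on one such horocycle, so $\Phi$ is constant.
\end{proof}

Let $\Gamma$ be of the second kind. By Theorem \ref{main}, only the last assertion of Theorem \ref{second} needs proof. Suppose that \eqref{log} fails but that $F_m'(w)$ exists for all $m$ at some point $w$.

Put $N_\lambda=D_\lambda(w,w)$, so that $\Vert R_{2\lambda}\varphi_w\Vert^2\le N_\lambda$. By \eqref{size} and Lemma \ref{conditions}, $N_\lambda\to\infty$. By \eqref{size} and \eqref{Harnack}, $D_\lambda(z,w)=O(N_\lambda)$ locally uniformly in $z$. Also
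$$
\Delta_zD_\lambda(z,w)=\langle\varphi_z,R_{2\lambda}\varphi_w\rangle-\lambda D_\lambda(z,w)=O(N_\lambda^{1/2}+\lambda N_\lambda).
$$
Lemma \ref{blowup}, with $c_\lambda=0$, shows that $D_\lambda(\cdot,w)/N_\lambda\to1$ along a sequence.

Since $\Gamma$ is of the second kind, there is a hyperbolic half-plane $V$ whose translates under $\Gamma$ are pairwise disjoint. Fix $o\in\partial V$, and let $z_r\in V$ lie at distance $r\ge2$ from $o$ on the perpendicular to $\partial V$. For $\zeta\notin V$ the law of cosines gives $\cosh d(\zeta,z_r)\ge\cosh r\cosh d(\zeta,o)$. Thus, for all $\zeta\in\h$,
$$
P_s(\zeta,z_r)\le4e^{-r}P_s(\zeta,o)+\sum_{\gamma:\,\gamma\zeta\in V}e^{-d(\gamma\zeta,z_r)}.
$$
The last sum has at most one term, so its squared norm in $L^2(M)$ is at most $\int_\h e^{-2d(\zeta,i)}d\mu(\zeta)<\infty$. Pairing with $R_{2\lambda}\varphi_w$ gives
$$
D_\lambda(z_r,w)\le Ce^{-r}N_\lambda+CN_\lambda^{1/2},
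$$
with $C$ independent of $r$ and $\lambda$. Hence $1\le Ce^{-r}$ for all $r\ge2$, a contradiction.\qed

\subsection{Proof of Theorem \ref{normal}}

Let $\Gamma$ be normal in the cofinite group $\Lambda$, and put $X=\Lambda\backslash\h$. We denote the spectral variable of $\Delta$ on $L^2(M)$ by $\xi$, and put $J=[0,3/16]$. For a bounded Borel function $\psi\ge0$ supported in $J$, define
$$
B_\psi(z,w)=\langle\psi(\Delta)\varphi_z,\varphi_w\rangle,\qquad\tau(\psi)=\int_XB_\psi(z,z)\,d\mu(z).
$$
The last integrand is $\Lambda$ invariant because $\Lambda$ acts on $M$ by isometries. The next proposition says that the variation of $B_\psi$ gains a full factor of $\xi$.

\begin{proposition}\label{trace}
There is a compact set $A_0\subset\h$, and for each compact $A\subset\h$ a constant $C$, both independent of $\psi$, such that
\begin{gather}
\tau(\psi)\le C\max_{z\in A_0}B_\psi(z,z),\label{tr1}\\
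|B_\psi(z,w)-B_\psi(i,i)|\le C\tau(\xi\psi)\qquad\text{for }z,w\in A.\label{tr2}
\end{gather}
\end{proposition}

\begin{proof}
The map $\Psi(z)=\psi^{1/2}(\Delta)\varphi_z$ is smooth, with values in the real Hilbert space $L^2(M)$, and $\Delta_z\Psi=\Delta\Psi$. The functions
$$
\beta=\Vert\Psi\Vert^2=B_\psi(z,z),\qquad\beta_1=B_{\xi\psi}(z,z),\qquad\varepsilon=\Vert\nabla_z\Psi\Vert^2
$$
live on $X$ and satisfy
\begin{equation}\label{Bochner}
\Delta\beta=2\beta_1-2\varepsilon,\qquad0\le\beta_1\le\tfrac3{16}\beta.
\end{equation}

Consider a cusp of $X$, in coordinates of width one, and put $\rho(y)=(\int_0^1\beta\,dx)^{1/2}$ for $y\ge2$. Where $\rho>0$, the Cauchy-Schwarz inequality gives $y^2\rho'^2\le\int_0^1\varepsilon\,dx$, and then \eqref{Bochner} gives $y^2\rho''+\frac3{16}\rho\ge0$. This means that the non-negative function $y^{-1/4}\rho$ is convex in the variable $\sqrt y$. On the other hand,
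$$
\beta(z)\ll_\psi\Vert\varphi_z\Vert^2\ll\#\{g\in\Lambda:d(z,gz)\le2\}\ll y,
$$
so $y^{-1/4}\rho=o(\sqrt y)$. A convex function of sublinear growth is non-increasing. Thus $\rho(y)^2\le\rho(2)^2\sqrt{y/2}$, and integration against $y^{-2}dy$ proves \eqref{tr1}. In particular $\beta$ and $\beta_1$ are integrable on $X$.

Write $\tau_1=\tau(\xi\psi)=\int_X\beta_1d\mu$. Take compactly supported cutoffs $\eta_j\uparrow1$ on $X$ which have the form $\eta(\log y-j)$ in each cusp. Their gradients and Laplacians are uniformly bounded, so $\int\eta_j\Delta\beta\,d\mu=\int\beta\Delta\eta_j\,d\mu\to0$. By \eqref{Bochner},
\begin{equation}\label{energy}
\int_X\varepsilon\,d\mu=\tau_1,\qquad\int_X|\Delta\beta|\,d\mu\le4\tau_1.
\end{equation}
For a disc $A'$ containing $A$ in its interior we have the interior estimates
$$
\sup_A|u|^2\ll\int_{A'}(|u|^2+|\Delta u|^2)\,d\mu,\qquad\sup_A|\nabla u|^2\ll\int_{A'}(|\nabla u|^2+|\Delta u|^2+|\Delta^2u|^2)\,d\mu.
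$$
They extend to Hilbert space valued functions by summing over coordinates. Apply the first to $\Delta^{1/2}\Psi$ and the second to $\Psi$, noting that $\Vert\Delta^a\Psi\Vert^2\le\beta_1$ for $a\ge1/2$. It follows that $\beta_1$, $\varepsilon$ and $\Delta\beta$ are $O(\tau_1)$ on every compact set. In particular $\Vert\Psi(z)-\Psi(w)\Vert^2\ll\tau_1$ for $z,w\in A$.

Let $\G^\Lambda$ be the function $\G$ for the group $\Lambda$. For $z\in A$ put $u=\G^\Lambda(\cdot,i)-\G^\Lambda(\cdot,z)$, so that $\Delta u=\delta_z-\delta_i$ on $X$. By section \ref{sufficiency}, $u$ is bounded in $L^2(X)$, uniformly for $z\in A$. Being harmonic and square integrable near the cusps, $u$ extends harmonically across them. Hence $u$ and $\nabla u$ are uniformly bounded outside a fixed compact set $X_0\subset X$. Integrating $\eta_ju\Delta\beta$ by parts and letting $j\to\infty$ yields
$$
\beta(z)-\beta(i)=\int_Xu\,\Delta\beta\,d\mu=O(\tau_1).
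$$
Here we used the pointwise bound for $\Delta\beta$ on $X_0$, and \eqref{energy} outside $X_0$. Finally, \eqref{tr2} follows from the identity $2B_\psi(z,w)=\beta(z)+\beta(w)-\Vert\Psi(z)-\Psi(w)\Vert^2$.
\end{proof}

Let $\nu_{z,w}$ be the spectral measure of $\Delta$ associated to the pair $\varphi_z,\varphi_w$. Let $\nu$ be the measure on $J$ defined by $\int\psi\,d\nu=\tau(\psi)$.

Suppose first that $\Gamma$ is of convergence type. By \eqref{tr1} and \eqref{size}, the integral $\int(\xi+\lambda)^{-1}d\nu$ is bounded as $\lambda\downarrow0$, so $\int\xi^{-1}d\nu<\infty$. Fix $y>e^2y(w)$, and consider the finite complex measure
$$
\nu_m=\int_0^1\nu_{x+iy,w}\,e(mx)\,dx=\int_0^1(\nu_{x+iy,w}-\nu_{i,i})\,e(mx)\,dx.
$$
Applying \eqref{tr2} to indicator functions gives $|\nu_m|\le C\xi\nu$ on $J$. Hence $\int\xi^{-2}d|\nu_m|<\infty$. By \eqref{smooth}, the function
$$
\widehat\varphi(s)^2\K_s(y)F_m(w,s)=\int\frac{d\nu_m(\xi)}{\xi+\lambda}
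$$
is therefore continuously differentiable on $\lambda\ge0$. So $F_m'(w)$ exists, and \eqref{Abel} follows from \eqref{MSformula} with $t=1$.

Suppose now that $\Gamma$ is of divergence type. Let $\psi_\lambda(\xi)=(\xi+\lambda)^{-1}(\xi+2\lambda)^{-1}$ on $J$, extended by zero, and put $N_\lambda=B_{\xi\psi_\lambda}(i,i)$. Locally uniformly,
$$
D_\lambda=B_{\psi_\lambda}+O(1),\qquad\Delta_zD_\lambda=B_{\xi\psi_\lambda}+O(1).
$$
Since $M$ has infinite area, $\nu_{i,i}$ has no atom at $0$. Thus $N_\lambda$ increases to $\int_J\xi^{-1}d\nu_{i,i}$, which is infinite by \eqref{size}. As $\xi^2\psi_\lambda\le1$, the estimate \eqref{tr2} for $\xi\psi_\lambda$ gives $B_{\xi\psi_\lambda}=N_\lambda+O(1)$ locally uniformly. Then \eqref{tr1} gives $\tau(\xi\psi_\lambda)=O(N_\lambda)$, and \eqref{tr2} for $\psi_\lambda$ shows that
$$
\Phi_\lambda=\frac{D_\lambda(\cdot,w)-B_{\psi_\lambda}(i,i)}{N_\lambda}
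$$
stays locally bounded. Moreover $\Delta\Phi_\lambda\to1$, so no sequence of the $\Phi_\lambda$ tends to a constant. By Lemma \ref{blowup}, some $F_m'(w)$ does not exist.\qed

\subsection{Proof of Corollary \ref{forms}}

The function
$$
u=\log\Vert f\Vert-2\pi\sum_{w\in M}\frac{\ord_w(f)}{\ord(w)}\,\G(\cdot,w)
$$
is smooth and $\Gamma$ invariant. In the cofinite case $u\in L^2(M)$ and $\Delta u$ is constant. Since $\langle\Delta u,1\rangle=0$, the function $u$ is itself constant, and (i) follows from \eqref{RJ}.

In the remaining cases $\Gamma$ is of convergence type. The identity $r_1(z,w)=\frac1{2\pi}\log|(z-\overline w)/(z-w)|$ and the product formula for the sine give
$$
-2\pi\sum_{n\in\Z}r_1(z,w+n)=\log\left|\frac{e(z)-e(w)}{1-\overline{e(w)}e(z)}\right|.
$$
By \eqref{PJ}, $u$ is therefore the sum of $k\log y-2\pi n_f(0)y$ and the Poisson integral of $\omega_f$. In case (i) this is zero, and \eqref{RJ} applies.

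In case (ii), $u$ satisfies the hypothesis of Lemma \ref{unfold} for every $t>1$. Since $e^{-2\pi|m|y}=2\sqrt{|m|}\,\K_1(y)$, we have
$$
\int_0^1u(x+iy)e(mx)\,dx=2\sqrt{|m|}\,\K_1(y)\int_{\R/\Z}e(mx)\,d\omega_f(x).
$$
For $s>1$, equations \eqref{ODE} and \eqref{Wronski} give $\lambda_s\int_0^\infty\I_s\K_1y^{-2}dy=1$. Combining this with \eqref{MSformula}, we arrive at the exact identity
$$
s(s-1)\langle F_m(\cdot,s),\log\Vert f\Vert\rangle=2\sqrt{|m|}\int_{\R/\Z}e(mx)\,d\omega_f(x)+2\pi\sum_{w\in M}\frac{\ord_w(f)}{\ord(w)}\big(F_m(w,s)-F_m(w,1)\big).
$$
The derivatives $F_m'(w)$ exist by Theorem \ref{main} or Theorem \ref{normal}, and (ii) follows.\qed

\section{Examples}

In both examples $\Gamma$ is normal in a cofinite group $\Lambda$ and has the same parabolic fixed points. Let $\overline M$ be the Riemann surface obtained by filling in the cusps of $M$. Classically, $\Gamma$ is of convergence type exactly when $\overline M$ has a Green's function, which is then $-G_1$ up to normalization; see Chapter XI of \cite{Ts59}.

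The group $\Lambda/\Gamma$ acts on $\overline M$ with compact quotient. Choose an invariant smooth conformal metric on $\overline M$, with area form $dA$. By Harnack's inequality, $G_1(\cdot,w)$ varies by a bounded factor on each translate of a compact fundamental set, apart from finitely many translates near $w$. Thus Lemma \ref{conditions} shows that \eqref{log} is equivalent to $G_1(\cdot,w)\in L^2(\overline M,dA)$.

\subsection{Subgroups of the modular group}

Let $\Theta(N)$ be the normal closure of $z\mapsto z+N$ in $\PSL(2,\Z)$. The quotient is the triangle group of signature $(2,3,N)$.

For $N\le5$ the quotient is finite, so $\Theta(N)$ is cofinite. For $N\ge7$ the surface $\overline M$ is the unit disc, whose Green's function is square integrable for its own hyperbolic metric. In both cases Theorem \ref{main} applies. For $N=6$ the surface $\overline M$ is the complex plane, which has no Green's function, and the second part of Theorem \ref{normal} applies. Hence \emph{the Rohrlich-Jensen formula holds for $\Theta(N)$ if and only if $N\ne6$}.

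\subsection{Abelian covers}\label{abelian}

Let $\Lambda$ be cofinite with a cusp, and let $\overline X$ be the compactification of $\Lambda\backslash\h$. Let $\Gamma$ be the kernel of a surjection $\Lambda\to H_1(\overline X,\Z)\to\Z^n$ with $n\ge1$. Then $\overline M$ is an unramified $\Z^n$-cover of $\overline X$, and its heat kernel satisfies $p_t(w,w)\asymp t^{-n/2}$ as $t\to\infty$; see \cite{Lo99}. The Green's function exists if and only if $\int_1^\infty p_t(w,w)dt<\infty$, and it is square integrable if and only if $\int_1^\infty tp_t(w,w)dt<\infty$. There are therefore three cases.
\begin{itemize}
\item If $n=1$ or $2$, then at every $w$ some $F_m'(w)$ fails to exist.
\item If $n=3$ or $4$, then all $F_m'(w)$ exist for $\Gamma$ and \eqref{Abel} holds. However, for each pair $(m,w)$ there is a subgroup of finite index for which $F_m'(w)$ does not exist.
\item If $n\ge5$, then \eqref{RJ} holds for $\Gamma$ and all of its subgroups of finite index.
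\end{itemize}
The Atkin-Lehner groups $\Gamma_0(37)^+$ and $\Gamma_0(103)^+$ treated in \cite{CJS} have genus one and two. Their full homology covers fall under the first and the second case, respectively.

\end{document}
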